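# Jucys–Murphy elements and Gram determinants in Soergel calculus, without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryom-Hansen proved that the broken strands in the diagrammatic Hecke category are Jucys–Murphy elements. He deduced a diagonalization of the cell forms, a Shapovalov-type determinant formula and Jantzen sum formulas. We give short proofs of all these results. Triangularity follows from a straightening argument inside the category itself. The determinant follows from two identities between Gram matrices.

## 1. Previous work and what is new

Theorems 1–3 below are the main results of Ryom-Hansen [RH, Theorem 5.2, Proposition 6.2, Theorems 7.2, 8.7 and 8.8]. His proof is the only one I know for general Coxeter systems. Starting from the Elias–Williamson cellular basis, it uses:

1. the mixed diagrammatic calculus for the Karoubi envelope of the localized category, whose foundations were completed in [EW2];
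2. the triangularity of localized light leaves [EW1, Proposition 6.6];
3. Mathas's seminormal forms [Ma], a diagrammatic identification of his idempotents, and an evaluation of the resulting diagrams;
4. Plaza's branching rule and a case analysis of roots.

A graded refinement in type $\tilde A_1$, using Jones–Wenzl projectors, is given in [HR]. For other towers of diagram algebras, Bowman, Enyang and Goodman [BEG] deduce dominance triangularity from a factorization of basis elements. They use semisimplicity and seminormal bases over the fraction field.

**What is new** is the proof of Theorems 1 and 2, in Sections 3 and 4. It uses none of the four ingredients above, and it does not use semisimplicity. It rests on three observations.

* A light leaf is a composite of "rungs", and an error term in one rung can be absorbed into a neighbouring rung. This lowers one entry of its path and changes no other.
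* For a word ending in $s$, and for $u<us$, the last broken strand alone splits the Gram matrix at $us$ into two blocks.
* The Gram matrix at $u$ is a scalar multiple of the one at $us$.

The diagrammatic inputs are the one-colour relations and two facts, (F1) and (F2) below, which define the cell modules. Elias and Williamson prove the linear independence in (F1) by localization. It is needed to state the theorems, but our straightening argument uses only spanning.

Induction on the last letter goes back to James and Murphy [JM] and is also used in [RH]. Level-by-level rewriting of light leaves, with respect to a lexicographic order, appears in [EQ, §5]. The deduction of Theorem 3 follows Jantzen and [RH], and is included for completeness.

## 2. Setting and statements

### The category

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $\ell$ and Bruhat order $\le$. Let $\mathfrak h$ be a balanced, Demazure surjective realization over an integral domain $\Bbbk$. Put $R=\operatorname{Sym}(\mathfrak h^*)$ and let $Q$ be its fraction field. Let $\mathcal D$ be the diagrammatic category of [EW1]. As in [RH], we work under the standing assumptions of that construction, which are made precise in [EW2].

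The objects of $\mathcal D$ are words $\underline w$ in $S$. We write $fg$ for $f\circ g$, $\otimes$ for horizontal juxtaposition, and $f^*$ for $f$ turned upside down. Morphism spaces are $R$-modules by $qf=q\otimes f$.

For $s\in S$, let $\epsilon\colon s\to\emptyset$ be the dot and $\mu\colon ss\to s$ the trivalent vertex. With $\partial_s(q)=(q-s(q))/\alpha_s$, we have

$$\epsilon\epsilon^*=\alpha_s,\qquad q\otimes 1_s-1_s\otimes s(q)=\epsilon^*\,\partial_s(q)\,\epsilon\quad(q\in R),\tag{1}$$

$$\mu(1_s\otimes\epsilon^*)=1_s=(\epsilon\otimes1_s)\mu^*,\tag{2}$$

$$\mu^*\mu=(\mu\otimes1_s)(1_s\otimes\mu^*),\qquad(1_s\otimes\mu^*)\mu^*=(\mu^*\otimes1_s)\mu^*.\tag{3}$$

A *rex move* is a morphism between two reduced words for the same element, given by a sequence of braid moves ($2m_{st}$-valent vertices).

Let $\underline y$ be a reduced word for $y$. A morphism with target $\underline y$ is *lower* if it is a sum of morphisms factoring through reduced words for elements $z<y$. We write $\equiv$ for equality modulo lower morphisms, and put

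$$\Delta_{\underline w}(y)=\operatorname{Hom}(\underline w,\underline y)/\{\text{lower morphisms}\}.$$

### Ladders and light leaves

Fix a word $\underline w=s_1\cdots s_k$, not necessarily reduced. A *ladder* consists of reduced words $\underline x_0=\emptyset,\underline x_1,\dots,\underline x_k$ and arbitrary morphisms $\phi_j\colon\underline x_{j-1}s_j\to\underline x_j$, called its *rungs*. We use the same name for the composite

$$\phi_k\,(\phi_{k-1}\otimes1_{s_k})\cdots(\phi_1\otimes1_{s_2\cdots s_k})\colon\ \underline w\to\underline x_k,$$

which is $R$-linear in each rung. The *shape* of the ladder is $\mathbf x=(x_0,\dots,x_k)\in W^{k+1}$. We order shapes componentwise.

A subexpression $e\in\{0,1\}^k$ has a *path* $(x_0,\dots,x_k)$, where $x_j=s_1^{e_1}\cdots s_j^{e_j}$. The order on paths defines the *path dominance order* $\preceq$ on subexpressions. Let $\operatorname{Tab}_{\underline w}(y)$ be the set of $e$ with $x_k=y$, and let $n_{\underline w}(y)$ be its cardinality.

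Step $j$ of $e$ has type $\mathrm Ue_j$ if $x_{j-1}s_j>x_{j-1}$, and type $\mathrm De_j$ otherwise. Put $\theta=x_{j-1}(\alpha_{s_j})$, which is nonzero, and make the following definitions.

| type of step $j$ | U1 | U0 | D0 | D1 |
|---|---|---|---|---|
| morphism $\kappa$ | $1_{s_j}$ | $\epsilon$ | $\mu$ | $\epsilon\mu$ |
| content $c_e(j)$ | $0$ | $\theta$ | $\theta$ | $0$ |
| factor $\gamma_e(j)$ | $1$ | $\theta$ | $\theta^{-1}$ | $-1$ |

A *light leaf* $LL_e$ [Li, EW1] is a ladder whose shape is the path of $e$ and whose rungs have the form

$$\phi_j=\rho'\,(1_{\underline u}\otimes\kappa)\,(\rho\otimes1_{s_j}).$$

Here $\underline u$ is any reduced word for the shorter of $x_{j-1}$ and $x_{j-1}s_j$, and $\rho,\rho'$ are any rex moves with the appropriate sources and targets.

The following facts are due to Elias and Williamson [EW1, §§6–7; Lemma 7.4 for (F2)].

**(F1)** Any choice of light leaves $LL_e\colon\underline w\to\underline y$, one for each $e\in\operatorname{Tab}_{\underline w}(y)$, is an $R$-basis of $\Delta_{\underline w}(y)$.

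**(F2)** Rex moves $\rho,\rho'$ with the same source and target satisfy $\rho\equiv\rho'$.

The $\Delta_{\underline w}(y)$ are the cell modules for their cellular basis $C^y_{ef}=LL_e^*LL_f$ of $\operatorname{End}(\underline w)$. An endomorphism factoring through a reduced word for $z$ lies in the span of the $C^{z'}_{ef}$ with $z'\le z$. The symmetric cell form is given by

$$\xi\zeta^*\equiv\langle\xi,\zeta\rangle\,1_{\underline y}.$$

By (F2), rex moves identify the modules and forms for different choices of $\underline y$. We write $G_{\underline w}(y)$ for the Gram matrix of a chosen set of light leaves.

We record two immediate consequences. First, if a word $\underline v$ is shorter than $\underline y$, then $\Delta_{\underline v}(y)=0$ by (F1). So a morphism to $\underline y$ that factors through any shorter word is lower. In particular, for $f$ with target $\underline y$,

$$f\equiv0\ \Longrightarrow\ f\otimes1_s\equiv0\qquad\text{if }\underline ys\text{ is reduced}.\tag{4}$$

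Second, use (1) to slide $q\in R$ across the strands of $\underline y$. The error terms factor through shorter words, so

$$f\otimes q\equiv y(q)\,f.\tag{5}$$

### The theorems

All statements hold for every choice of light leaves. The broken strands

$$L_j=1_{s_1\cdots s_{j-1}}\otimes\epsilon^*\epsilon\otimes1_{s_{j+1}\cdots s_k}$$

commute with each other and satisfy $L_j^*=L_j$.

**Theorem 1.** *For $e\in\operatorname{Tab}_{\underline w}(y)$ there are $r_{e'}\in R$ with*

$$LL_e\,L_j\equiv c_e(j)\,LL_e+\sum_{e'\prec e}r_{e'}LL_{e'}.\tag{6}$$

*Consequently $L_jC^y_{ef}-c_e(j)C^y_{ef}$ is an $R$-combination of the $C^y_{e'f}$ with $e'\prec e$ and of basis elements in cells $z<y$. That is, the $L_j$ are Jucys–Murphy elements in the sense of* [Ma].

We say that $\mathfrak h$ *has positive roots* if there are $\alpha_t\in\mathfrak h^*$, indexed by the reflections $t\in W$, such that $\alpha_{usu^{-1}}=u(\alpha_s)$ whenever $s\in S$ and $us>u$. This is standard for the geometric realization of any Coxeter group and for the Cartan matrix realization of a Weyl group [Hu]. Those are the two cases in which [RH] states the determinant and sum formulas. Below, $t$ always runs over reflections.

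**Theorem 2.** *(a) There is a matrix $P$ over $Q$, unitriangular for $\preceq$, such that $PG_{\underline w}(y)P^{\mathsf T}$ is diagonal with entries $\gamma_e=\prod_j\gamma_e(j)$.*

*(b) If $\mathfrak h$ has positive roots, then*

$$\det G_{\underline w}(y)=\pm\prod_{t:\ ty>y}\alpha_t^{\,\operatorname{rank}\Delta_{\underline w}(ty)}.$$

For the sum formula, assume that $\mathfrak h$ has positive roots. Let $\mathcal O$ be a principal ideal domain, $\varpi\in\mathcal O$ a prime with valuation $\nu$, and $K$ a field containing $\mathcal O/\varpi$. Let $\varphi\colon R\to\mathcal O$ be a ring homomorphism with $\varphi(\alpha_t)\neq0$ for all $t$. For a finite set $X$ of words, put

$$A=\bigoplus_{\underline v,\underline w\in X}\operatorname{Hom}(\underline v,\underline w),\qquad\Delta(y)=\bigoplus_{\underline w\in X}\Delta_{\underline w}(y).$$

Since $\mathcal D$ is a cellular category [EW1], $A$ is a cellular algebra. Its right cell modules are the $\Delta(y)$, and their displayed summands are orthogonal. Subscripts $\mathcal O$ and $K$ denote base change. The Jantzen submodule $J^i(y)\subseteq\Delta_K(y)$ is the $K$-span of the image of

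$$\{\xi\in\Delta_{\mathcal O}(y):\langle\xi,\Delta_{\mathcal O}(y)\rangle\subseteq\varpi^i\mathcal O\}.$$

**Theorem 3.** *The submodule $J^1(y)$ is the radical of the form on $\Delta_K(y)$. If $X$ contains a reduced word for $y$, then $\Delta_K(y)/J^1(y)$ is nonzero and simple. In the Grothendieck group of finite-dimensional $A_K$-modules,*

$$\sum_{i>0}[J^i(y)]=\sum_{t:\ ty>y}\nu(\varphi(\alpha_t))\,[\Delta_K(ty)].\tag{7}$$

In [RH, Theorems 8.7 and 8.8], $X$ consists of one reduced word for each element of a finite Bruhat ideal. The first theorem is the case $\mathcal O=\mathbb R[x]$, $\varpi=x$, with all $\nu(\varphi(\alpha_t))=1$. The second is the case $\Bbbk=\mathcal O=\mathbb Z_{(p)}$, $\varpi=p$, $K=\overline{\mathbb F}_p$, with $\varphi(\alpha_s)=p$ for $s\in S$.

## 3. Triangularity

Fix $\underline w$, $\underline y$ and the light leaves $LL_e$. Let $V_{<\mathbf x}\subseteq\Delta_{\underline w}(y)$ be the span of all ladders $\underline w\to\underline y$ of shape strictly less than $\mathbf x$.

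Call a rung $\underline x_{j-1}s_j\to\underline x_j$ *small* if it is a sum of morphisms of the following two kinds, where $\underline z$ is a reduced word for $z$:

* (i) $g\psi$, with $g\colon\underline z\to\underline x_j$ and $z<x_j$;
* (ii) $\psi(h\otimes1_{s_j})$, with $h\colon\underline x_{j-1}\to\underline z$ and $z<x_{j-1}$.

**Lemma 4.** *(a) A ladder of shape $\mathbf x$ with a small rung lies in $V_{<\mathbf x}$.*

*(b) $V_{<\mathbf x}$ is spanned by the $LL_e$ whose path is strictly less than $\mathbf x$.*

*Proof.* (a) In case (i), absorb $g$ into the next rung. This replaces $x_j$ by $z$. If there is no next rung, the ladder is zero in $\Delta_{\underline w}(y)$. In case (ii) we have $j>1$, and absorbing $h$ into the previous rung replaces $x_{j-1}$ by $z$.

(b) By induction on $\sum_j\ell(x_j)$, it suffices to prove the following claim. Modulo $V_{<\mathbf x}$, a ladder of shape $\mathbf x$ is a multiple of $LL_e$ if $\mathbf x$ is the path of $e$, and is zero if $\mathbf x$ is not a path.

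By (F1), the rung $\phi_j$ is a combination of light leaves for the word $\underline x_{j-1}s_j$, plus terms of kind (i). A light leaf whose subexpression has a $0$ before the last position is of kind (ii), because a proper subword of $\underline x_{j-1}$ expresses an element $z<x_{j-1}$. At most one light leaf remains: that of $(1,\dots,1,e_j)$, where $x_j=x_{j-1}s_j^{e_j}$.

If $\mathbf x$ is not a path, then for some $j$ no such $e_j$ exists. Then $\phi_j$ is small and (a) applies.

Suppose that $\mathbf x$ is the path of $e$. We may assume that the ladder uses the same reduced words as $LL_e$. Indeed, inserting $\rho^*\rho$ between two rungs, for a rex move $\rho$, changes nothing modulo $V_{<\mathbf x}$ by (F2) and (a). Now the $j$th rung of $LL_e$ is itself a light leaf for $(1,\dots,1,e_j)$, so we may take it as the remaining light leaf above. Thus each $\phi_j$ is a multiple of the $j$th rung of $LL_e$ plus a small rung. The claim follows from (a). ∎

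*Proof of Theorem 1.* Let $LL_e$ have shape $\mathbf x$ and rungs $\phi_i$, and put $s=s_j$. By Demazure surjectivity there is $\delta\in\mathfrak h^*$ with $\delta-s(\delta)=\alpha_s$. By (1),

$$\epsilon^*\epsilon=\delta\otimes1_s-1_s\otimes s(\delta).$$

The first $j-1$ rungs do not touch the $j$th strand of $\underline w$. So $LL_eL_j$ is the ladder obtained by replacing $\phi_j$ with

$$\phi_j\,(1_{\underline x_{j-1}}\otimes\delta\otimes1_s)-\phi_j\otimes s(\delta).$$

Apply (5) to $1_{\underline x_{j-1}}\otimes\delta$ and to $\phi_j\otimes s(\delta)$. The new rung becomes

$$\bigl(x_{j-1}(\delta)-x_js(\delta)\bigr)\,\phi_j+(\text{a small rung}).$$

The scalar is $x_{j-1}(\alpha_s)$ if $e_j=0$ and is $0$ if $e_j=1$, so it equals $c_e(j)$. Lemma 4 now gives (6). The last assertion follows from $L_jC^y_{ef}=(LL_eL_j)^*LL_f$. ∎

## 4. The Gram matrix

Write $G\sim G'$ if $G'=PGP^{\mathsf T}$ for a matrix $P$ over $Q$ that is unitriangular for $\preceq$. Empty matrices are allowed and have determinant $1$.

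**Proposition 5.** *Let $\underline w=\underline vs$, let $u<us$, and put $\beta=u(\alpha_s)$. Then*

$$G_{\underline w}(us)\sim G_{\underline v}(u)\oplus\bigl(-\beta^{-1}G_{\underline v}(us)\bigr),\tag{8}$$

$$G_{\underline w}(u)\sim\beta\,G_{\underline v}(u)\oplus\bigl(-G_{\underline v}(us)\bigr).\tag{9}$$

*In each formula the light leaves on the left are arbitrary, and those on the right are suitably chosen.*

*Proof.* Fix a reduced word $\underline u$ for $u$, and use $\underline u$ and $\underline us$ as targets. Put $E=1_{\underline u}\otimes\epsilon$ and $M=1_{\underline u}\otimes\mu$.

A light leaf from $\underline w$ to either target has the form $\rho'(1_{\underline u'}\otimes\kappa)(\lambda\otimes1_s)$, where $\underline u'$ is a reduced word for $u$ and $\lambda$ is a light leaf for $\underline v$. By (F2), we may replace $\rho'$ by $\sigma$ or $\sigma\otimes1_s$, for a rex move $\sigma\colon\underline u'\to\underline u$. We then slide $\sigma$ below $\kappa$ and absorb it into $\lambda$. So we may assume that the light leaves for $us$ are

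$$a\otimes1_s\quad(\text{last step U1}),\qquad M(b\otimes1_s)\quad(\text{last step D0}),\tag{10}$$

where $a\colon\underline v\to\underline u$ and $b\colon\underline v\to\underline us$ run through sets of light leaves. Likewise, we may assume that the light leaves for $u$ are the morphisms $E\xi$, with $\xi$ running through a family (10).

*Proof of (8).* By (2), $M(b\otimes1_s)L_k=b\otimes\epsilon$. The content of this last step is $us(\alpha_s)=-\beta$. So by (6), replacing each $M(b\otimes1_s)$ with $-\beta^{-1}\,b\otimes\epsilon$ is a unitriangular change of basis over $Q$. Using (1), (4) and (5), we compute

$$\begin{aligned}
(a\otimes1_s)(a'\otimes1_s)^*&=aa'^*\otimes1_s\equiv\langle a,a'\rangle\,1_{\underline us},\\
(b\otimes\epsilon)(b'\otimes\epsilon)^*&=bb'^*\otimes\alpha_s\equiv-\beta\,\langle b,b'\rangle\,1_{\underline us},\\
(b\otimes\epsilon)(a\otimes1_s)^*&=ba^*E\equiv0.
\end{aligned}$$

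The last morphism is lower because it factors through $\underline u$. This proves (8).

*Proof of (9).* We show that for $\xi,\zeta$ in the family (10),

$$\langle E\xi,E\zeta\rangle=\beta\,\langle\xi,\zeta\rangle.\tag{11}$$

Put $g=\xi\zeta^*\in\operatorname{End}(\underline us)$. The only subexpression of $\underline us$ expressing $u$ is $(1,\dots,1,0)$. So (F1) gives $Eg\equiv cE$ for some $c\in R$. Hence

$$EgE^*\equiv c\,(1_{\underline u}\otimes\alpha_s)\equiv c\beta\,1_{\underline u},$$

and the left side of (11) is $c\beta$.

On the other hand, $g$ is a composite of morphisms of the forms $h\otimes1_s$, $M$ and $M^*$. Each such morphism $f$ commutes with splitting the last strand:

$$(1\otimes\mu^*)f=(f\otimes1_s)(1\otimes\mu^*).$$

This is clear for $h\otimes1_s$, and it is (3) for $M$ and $M^*$. Therefore $M^*g=(g\otimes1_s)M^*$. By (2) and (4),

$$g=(E\otimes1_s)M^*g=(Eg\otimes1_s)M^*\equiv c\,(E\otimes1_s)M^*=c\,1_{\underline us}.$$

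So $\langle\xi,\zeta\rangle=c$, which proves (11).

Thus $G_{\underline w}(u)=\beta\,G_{\underline w}(us)$. The index sets are identified by changing $e_k$, which preserves $\preceq$. So (9) follows from (8). ∎

*Proof of Theorem 2.* Both parts are clear for the empty word, and we use induction on the length of $\underline w=\underline vs$. Given $y$, let $u$ be the shorter of $y$ and $ys$.

(a) The scalars $1,-\beta^{-1},\beta,-1$ in (8) and (9) are the factors $\gamma_e(k)$ for last steps U1, D0, U0, D1 respectively. Two elements of $\operatorname{Tab}_{\underline w}(y)$ compare under $\preceq$ exactly as their truncations to $\underline v$ do. So we can apply the induction hypothesis to each block.

(b) Let $\Pi_{\underline w}(y)=\prod_{ty>y}\alpha_t^{\,n_{\underline w}(ty)}$. Taking determinants in (8) and (9), we see that it suffices to prove

$$\Pi_{\underline w}(us)=\beta^{-n_{\underline v}(us)}\,\Pi_{\underline v}(u)\,\Pi_{\underline v}(us),\qquad
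\Pi_{\underline w}(u)=\beta^{\,n_{\underline v}(u)}\,\Pi_{\underline v}(u)\,\Pi_{\underline v}(us).\tag{12}$$

Put $r=usu^{-1}$, so that $\alpha_r=\beta$, $ru=us$ and $rus=u$. The left inversions of $us$ are those of $u$ together with $r$. Equivalently,

$$\{t:tu>u\}=\{t:tus>us\}\sqcup\{r\}.$$

Sorting subexpressions by their last entry gives

$$n_{\underline w}(tu)=n_{\underline w}(tus)=n_{\underline v}(tu)+n_{\underline v}(tus).$$

So every $t\ne r$ contributes the same factor to both sides of each equation in (12). The remaining exponents of $\beta$ also agree. They are $0=-n_{\underline v}(us)+n_{\underline v}(us)$ in the first equation, and $n_{\underline w}(us)=n_{\underline v}(u)+n_{\underline v}(us)$ in the second. ∎

**Remark.** The basis in Theorem 2(a) is the seminormal basis of [RH]. In it, each $L_j$ is triangular and self-adjoint for a nondegenerate diagonal form, hence diagonal. The joint eigenspaces are lines: at the first position where two subexpressions differ, exactly one of the two contents is zero.

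## 5. The sum formula

*Proof of Theorem 3.* Fix $\underline w\in X$. By the Smith normal form, $\mathcal O\otimes_R\Delta_{\underline w}(y)$ has bases $(\xi_l)$ and $(\zeta_l)$ whose pairing matrix is diagonal, with entries $d_l$ say. These are nonzero by Theorem 2(b).

The space $J^i(y)1_{\underline w}$ has as a basis the images of the $\xi_l$ with $\nu(d_l)\ge i$. It follows that $J^1(y)$ is the radical of the form. By Theorem 2(b), it also follows that

$$\sum_{i>0}\dim J^i(y)1_{\underline w}=\sum_l\nu(d_l)=\sum_{t:\ ty>y}\nu(\varphi(\alpha_t))\,\dim\Delta_K(ty)1_{\underline w}.\tag{13}$$

By [GL, Theorem 3.4], the nonzero quotients $D(z)=\Delta_K(z)/J^1(z)$ form a complete set of pairwise non-isomorphic simple $A_K$-modules. Let $\underline x\in X$ be a reduced word for $x$. Then $D(z)1_{\underline x}=0$ unless $z\le x$. Also $\dim D(x)1_{\underline x}=1$, because $1_{\underline x}$ spans $\Delta_{\underline x}(x)$ and $\langle1_{\underline x},1_{\underline x}\rangle=1$. In particular, $D(x)$ is nonzero and simple.

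To prove (7) we may enlarge $X$. Indeed, multiplication by the idempotent $\sum_{\underline w\in X}1_{\underline w}$ is exact, and it recovers the modules $\Delta_K(z)$ and $J^i(z)$ for $X$ from those for any larger set.

So take $X$ to be the set of all words of length at most $m$, for some $m$. The simple modules are then the $D(z)$ with $\ell(z)\le m$. Choose one reduced word $\underline x$ for each $x$ with $\ell(x)\le m$. The matrix $(\dim D(z)1_{\underline x})_{z,x}$ is unitriangular. Hence the additive functions $N\mapsto\dim N1_{\underline x}$ separate the elements of the Grothendieck group, and (13) implies (7). ∎
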